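\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\qbf}{\mathbf{q}}
\newcommand{\ubf}{\mathbf{u}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}

\title{Degenerate billiards and singularities\\ of any order and codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Hamiltonian system with a small potential $-\mu\phi/d(q,N)^\alpha$, singular on a submanifold $N$, turns into a degenerate billiard as $\mu\to0$. Bolotin proved that nondegenerate collision chains of the billiard are shadowed by true trajectories if $\alpha=1$, the codimension of $N$ is at most 3, and the momentum jumps at every collision. We prove shadowing for every codimension $d\ge2$ and every $\alpha>0$, and find the exact set of deflection angles for which the theorem holds. The jump condition can be dropped if and only if the singularity is attracting and $\alpha>4/3$. For Newtonian singularities, jumps of size $K\sqrt{|\mu|}$ suffice, and chains without a jump are governed by a gravitational lens equation.
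\end{abstract}

\section{Introduction}

\subsection{Degenerate billiards}

Let $M$ be a Riemannian manifold and
$$
H_0(q,p)=\tfrac12\|p-w(q)\|^2+W(q)
$$
a Hamiltonian on $T^*M$. Let $N$, the scatterer, be a submanifold which is a closed subset of $M$. Each of its components has some codimension $d\ge2$. All data are of class $C^\infty$, and the energy $E$ is fixed.

We follow the terminology of \cite{B}. A \emph{collision orbit} is a trajectory with $H_0=E$ which meets $N$ exactly at its two ends, with velocities not tangent to $N$. A \emph{collision chain} of the degenerate billiard $(M,N,H_0=E)$ is a sequence of collision orbits $\gamma_j$, going from $x_j$ to $x_{j+1}$, such that $\gamma_{j-1}$ and $\gamma_j$ have the same tangent momentum $y_j=p|_{T_{x_j}N}$ at $x_j$. A chain may be periodic, infinite in both directions, or \emph{connecting}. In the last case it is finite, and its initial and final points are fixed points of $\{W<E\}\setminus N$.

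For $z=(x,y)\in T^*N$ put
$$
F(z)=\min\{H_0(x,p):p|_{T_xN}=y\},\qquad \nu(z)=\sqrt{2(E-F(z))}.
$$
The normal components of the velocity before and after a collision are $\nu(z)n^-$ and $\nu(z)n^+$, where $n^\pm$ are unit normal vectors. We call $\zeta=(z,n^-,n^+)$ the \emph{collision data}, and the angle $\vartheta\in[0,\pi]$ between $n^-$ and $n^+$ the \emph{deflection angle}. The jump condition of \cite{B} is $\vartheta\ne0$. We do not impose it. In particular, a trajectory which crosses $N$ without changing its velocity is a chain with a zero angle.

\subsection{Systems with singularities}

Consider on $T^*(M\setminus N)$ the Hamiltonian
\begin{equation}\label{eq:H}
H_\mu=\tfrac12\|p-w_\mu(q)\|_\mu^2+W_\mu(q)+\mu V(q,\mu).
\end{equation}
The metric, $w_\mu$ and $W_\mu$ are smooth in $(q,\mu)$ on all of $M$, and for $\mu=0$ they are those of $H_0$. The function $V$ is smooth off $N$, and near $N$
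$$
V(q,\mu)=-\frac{\phi(q,\mu)}{d_\mu(q,N)^\alpha},\qquad \alpha>0.
$$
Here $\phi>0$ is smooth and $d_\mu$ is the distance in the metric $\|\cdot\|_\mu$. The singularity is attracting for $\mu>0$, repelling for $\mu<0$, and Newtonian for $\alpha=1$. In the attracting Newtonian case trajectories are continued through collisions by regularization. In all other cases a trajectory is required to avoid $N$.

A trajectory with $H_\mu=E$ is said to \emph{$\Delta$-shadow} a chain if, after an increasing change of parameter, the two curves are at distance at most $\Delta$ at all times. We require it to be periodic if the chain is periodic, and to have the same end points if the chain is connecting. The sign $s=\pm1$ of $\mu$ is always fixed. A chain is \emph{not shadowed} if there is no sequence $\mu\to0$ of this sign along which it is $o(1)$-shadowed.

Bolotin \cite[Theorems 2.1--2.3]{B} proved shadowing of nondegenerate chains for $\alpha=1$, $d\le3$ and $\vartheta\ne0$. The first two restrictions come from the Levi-Civita and Kustaanheimo--Stiefel regularizations, and the case $d>3$ is left open in \cite{B}. We remove these two restrictions and determine to what extent the third one is needed.

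\subsection{Examples}

1. Let $M=\R^d$, $N=\{0\}$, $H_\mu=|p|^2/2-\mu|q|^{-\alpha}$ and $E=1/2$. Two unit vectors $q',q''$ are connected by a chain with one collision, and $|q'-q''|=2\cos(\vartheta/2)$. For $\alpha=1$ and $\mu<0$, a trajectory is a branch of a hyperbola $|q|-|q-O|=2|\mu|$, where $O$ is the second focus. If it contains $q'$ and $q''$, the triangle inequality gives $|q'-q''|\le2-4|\mu|$. Hence $\vartheta\ge4\sqrt{|\mu|}$.

2. Let $M$ be the unit sphere $S^d$, $N$ its north pole, $r$ the distance to $N$, and
$$
H_\mu=\tfrac12\|p\|^2-\mu f(\cot r),\qquad E=1/2.
$$
Here $f$ is smooth and nondecreasing, $f(\xi)=0$ for $\xi\le0$ and $f(\xi)=\xi^\alpha$ for $\xi\ge1$. A great circle arc of length $3\pi/2$ with midpoint $N$ is a connecting chain with $\vartheta=0$. We will see that for $\mu>0$ it is shadowed exactly when $\alpha>4/3$.

3. The gravitational $n$ body problem in $\R^d$ with masses of order $\mu$ has the form (\ref{eq:H}). The scatterer consists of double collisions, multiple collisions are deleted from $M$, and the part of the potential which is smooth near $N$ is included in $W_\mu$. The limit is the linear billiard of F\'ejoz, Knauf and Montgomery \cite{FKM}, who announced a shadowing theorem for it. Our results show that all its connecting chains are shadowed, for every $d\ge2$, with or without jumps (Remark \ref{rem:nbody}).

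\section{Shadowing collision chains}

\subsection{The discrete action}

We assume that the ends of each $\gamma_j$ are not conjugate on the energy level. Then points $q,q'\in M$ close to these ends are joined by a unique trajectory with $H_0=E$ close to $\gamma_j$. Its action $S_j(q,q')=\int p\,dq$ is smooth, and its initial and final momenta are $-D_qS_j$ and $D_{q'}S_j$. Put
$$
\calS(\qbf)=\sum_jS_j(q_j,q_{j+1}),
$$
keeping the end points of a connecting chain fixed. Let $\calA$ be the restriction of $\calS$ to $q_j\in N$. The collision points of a chain form a critical point $\xbf$ of $\calA$. For infinite chains only the derivatives of these sums are used. A periodic or connecting chain is \emph{nondegenerate} if the Hessian $\calA''(\xbf)$ is invertible.

The next definition covers the three settings of \cite{B}.

\begin{dfn}
A \emph{nondegenerate family} $\Lambda$ is one of the following:
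\begin{itemize}
\item a compact set of nondegenerate periodic chains, or of nondegenerate connecting chains, with a given number of collisions;
\item a \emph{hyperbolic set}, that is, a shift invariant set of infinite chains which is compact in the product topology and on which $\calA''$ has a uniformly bounded inverse in $l_\infty$.
\end{itemize}
\end{dfn}

In each case the orbits $\gamma_j$ and the collision data which occur in $\Lambda$ form compact sets. The definition of hyperbolicity through the Hessian goes back to \cite{AMB}.

\subsection{Main results}

The supremum of the total turning angle of a particle scattered by the potential $-\mu|u|^{-\alpha}$ is
$$
\chi_*=\pi\quad(\mu<0),\qquad
\chi_*=\frac{\pi\alpha}{2-\alpha}\quad(\mu>0,\ \alpha<2),\qquad
\chi_*=\infty\quad(\mu>0,\ \alpha\ge2).
$$
Define a set of angles $\Theta$ and a scale $\omega$ by
$$
\Theta=\begin{cases}
(0,\chi_*),&\mu>0,\ \alpha<1,\\
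[0,\pi],&\mu>0,\ \alpha>4/3,\\
(0,\pi]&\text{otherwise},
\end{cases}
\qquad
\omega=\begin{cases}
|\mu|,&\alpha<1,\\
|\mu\ln|\mu||,&\alpha=1,\\
|\mu|^{1/\alpha},&\alpha>1.
\end{cases}
$$
Let $\Theta_0=(0,\pi)$ if $\mu>0$ and $\alpha>1$, and $\Theta_0=\Theta$ otherwise. We also need the scale
$$
\delta=|\mu|^{1/(1+\alpha)},\qquad \omega=o(\delta).
$$

\begin{thm}\label{thm:main}
Let $\alpha>0$ and $d\ge2$ be arbitrary, and let $\Lambda$ be a nondegenerate family with all deflection angles in $\Theta$. There is $C>0$ such that for all small $\mu\neq0$ every chain of $\Lambda$ is $C\omega$-shadowed by a trajectory with $H_\mu=E$.

If $\Lambda$ is a hyperbolic set with all angles in $\Theta_0$, the shadowing trajectories can be chosen to form a compact hyperbolic invariant set.
\end{thm}

At each collision the trajectory passes $N$ at a distance between $c|\mu|^{1/\alpha}$ and $C|\mu|^{1/\alpha}$. The only exception is that the lower bound may fail if $\alpha=1$, $\mu>0$ and the angle $\pi$ occurs in $\Lambda$. Here and below $c,C$ denote positive constants independent of $\mu$.

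For $\alpha=1$ we have $\Theta_0=\Theta=(0,\pi]$, so Theorems 2.1--2.3 of \cite{B} hold in every codimension. Earlier cases, all Newtonian, are in \cite{BM} for a finite scatterer, in \cite{B06} for the elliptic restricted 3 body problem, and in \cite{BN,BN2} for the plane 3 body problem. For $\mu>0$ and $\alpha>4/3$, Theorem \ref{thm:main} imposes no condition on the angles.

The angles may also tend to zero together with $\mu$.

\begin{thm}\label{thm:small}
Let $\Lambda$ be a nondegenerate family with all angles in $\Theta\cup\{0\}$. There are $K,C>0$ such that for all small $\mu\ne0$ every chain of $\Lambda$ with
$$
\vartheta_{\min}=\inf_j\vartheta_j\ge K\delta
$$
is $C\big(\omega+(|\mu|/\vartheta_{\min})^{1/\alpha}\big)$-shadowed by a trajectory with $H_\mu=E$.
\end{thm}

For $\alpha=1$ the threshold is $K\sqrt{|\mu|}$. The same order appears in Knauf's work on the $n$ center problem at high energy \cite{Kn}.

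\begin{thm}\label{thm:sharp}
\begin{itemize}
\item[(a)] For every $d\ge2$ and every $\vartheta\in[0,\pi]\setminus\Theta$ there is a system with a nondegenerate chain which has a single collision, with angle $\vartheta$, and is not shadowed. If $\mu>0$ and $\alpha<1$, no chain having an angle greater than $\chi_*$ is shadowed, in any system.
\item[(b)] Let $\alpha=1$. Suppose a chain has a collision with $\vartheta\ne0$ at which the velocity is not orthogonal to $N$. Then it is not $o(\mu\ln|\mu|)$-shadowed along any sequence $\mu\to0$.
\item[(c)] In Example 1 with $\mu<0$ and any $\alpha$, chains with $\vartheta=o(\delta)$ are not $o(1)$-shadowed along any sequence $\mu\to0$.
\end{itemize}
\end{thm}

Thus $\Theta$ cannot be enlarged, and the logarithm in the error estimate of \cite{B} cannot be removed.

The proofs compare the motion near $N$ with scattering in a central field. This idea underlies the matched asymptotic expansions of Breakwell and Perko \cite{BP}, and Turaev and Rom-Kedar \cite{TR} used it for smooth approximations of billiards with corners. The value of $\chi_*$ and the special role of the exponents $1$ and $4/3$ in the central force problem are classical, see \cite{McG}.

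\subsection{Shadowing without the jump condition}

When $0\notin\Theta$, shadowing at a zero angle depends on the whole chain. Let $\gamma$ be a nondegenerate periodic or connecting chain with $Z=\{j:\vartheta_j=0\}\ne\emptyset$. Write points near $N$ as $q=(x,u)$, where $x\in N$ and $u\in\R^d$ represents a normal vector (Section \ref{sec:local}). Take $q_j=(x_j,u_j)$ for $j\in Z$ and $q_j=(x_j,0)$ for $j\notin Z$. For small $\ubf=(u_j)_{j\in Z}$, the function $\xbf\mapsto\calS(\qbf)$ has a unique critical point close to that of $\gamma$. Denote the critical value by $\calR(\ubf)$. Since there are no jumps for $j\in Z$, we have $D\calR(0)=0$.

For $j\in Z$ let $B_j\subset\R^d$ be the orthogonal complement of $n_j^-=n_j^+$. Let $Q$ be the symmetric operator on $\bigoplus_{j\in Z}B_j$ given by the restriction of the Hessian $\calR''(0)$. Put
\begin{equation}\label{eq:m}
m(z)=\frac{\alpha\,\phi(x,0)}{\nu(z)}\int_{-\infty}^\infty\frac{dt}{(1+t^2)^{1+\alpha/2}},\qquad m_j=m(z_j).
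\end{equation}
For $\alpha=1$ this is $m=2\phi/\nu$. The \emph{lens equation} of the chain is
\begin{equation}\label{eq:lens}
(Qb)_j=s\,m_j\frac{b_j}{|b_j|^{\alpha+1}},\qquad b_j\in B_j\setminus\{0\},\quad j\in Z.
\end{equation}
Its solutions are the critical points of
$$
\Psi(b)=\tfrac12\langle Qb,b\rangle-s\sum_{j\in Z}m_j\int_1^{|b_j|}r^{-\alpha}\,dr .
$$
We call it \emph{stably solvable} if there is a compact set in $\prod(B_j\setminus\{0\})$ which contains a critical point of every function $C^2$-close to $\Psi$ near this set. This holds if $\Psi$ has a nonempty compact set of global minima or maxima. It also holds if $\Psi$ has a compact nondegenerate critical manifold, for instance a point: solve for the normal variables by the implicit function theorem and take an extremum over the manifold.

\begin{thm}\label{thm:lens}
Suppose that the nonzero angles of $\gamma$ lie in $\Theta_0$.
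\begin{itemize}
\item[(a)] If the lens equation is stably solvable, then $\gamma$ is $O(\delta)$-shadowed for all small $\mu$.
\item[(b)] Let $\mu<0$ or $\alpha<4/3$, and let the form $Q$ be nondegenerate on $\bigoplus_{j\in Z'}B_j$ for every nonempty $Z'\subset Z$. If the lens equation has no solution, then $\gamma$ is not shadowed.
\end{itemize}
\end{thm}

\begin{cor}\label{cor}
Let $\gamma$ be as in Theorem \ref{thm:lens}, and let $\mu<0$ or $\alpha<4/3$. Then $\gamma$ is shadowed if $sQ$ is positive definite, and is not shadowed if $sQ$ is negative definite. If there is one zero angle and $\det Q\ne0$, then $\gamma$ is shadowed if and only if $Q$ has an eigenvalue of the same sign as $\mu$.
\end{cor}

\begin{proof}
Let $sQ>0$. Then $s\Psi$ tends to $+\infty$ at infinity, and its derivative in $|b_j|$ tends to $-\infty$ as $b_j\to0$. So its minima form a nonempty compact set. If $sQ<0$, multiplying (\ref{eq:lens}) by $sb_j$ and summing shows that there is no solution.

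Let $Z$ have one element and let $\lambda$ be an eigenvalue of $Q$ with $s\lambda>0$. The sphere $|b|^{\alpha+1}=m/|\lambda|$ in its eigenspace consists of solutions. On this sphere $\Psi''=Q-\lambda+(\alpha+1)\lambda\,bb^T/|b|^2$. The kernel is the tangent space to the sphere, so the sphere is a nondegenerate critical manifold.
\end{proof}

The map $(Q,b)\mapsto\nabla\Psi(b)$ is a submersion. By Sard's theorem, for given $m_j$ and almost every $Q$ all solutions of (\ref{eq:lens}) are nondegenerate. So for $\mu<0$ or $\alpha<4/3$ and almost every $Q$, solvability of (\ref{eq:lens}) is necessary and sufficient for shadowing. We do not decide all the remaining degenerate cases.

For $\alpha=1$, equation (\ref{eq:lens}) has the form of the equation for point mass gravitational lenses \cite{SEF}, and the spheres above correspond to Einstein rings. Passages with small deflection in the plane restricted 3 body problem were studied by Perko \cite{P} and H\'enon \cite{He}, where the scale $\sqrt\mu$ also appears. They are excluded in \cite{B,BN}.

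\begin{rem}\label{rem:nbody}
In Example 3, $S_j$ is a multiple of the Euclidean distance. So $\calS''\ge0$, and $\calS''$ vanishes on a variation $(\xi_j)$ only if each $\xi_{j+1}-\xi_j$ is parallel to $\gamma_j$. We allow $\xi_j\in T_{x_j}N$ for $j\notin Z$ and $\xi_j\in T_{x_j}N\oplus B_j$ for $j\in Z$. These spaces do not contain the direction of $\gamma_{j-1}$, so $\xi_0=0$ forces all $\xi_j=0$. Hence $\calA''>0$, as shown in \cite{FKM}, and $Q>0$. Thus Theorem \ref{thm:main} or Corollary \ref{cor} applies to every connecting chain.
\end{rem}

\section{Proofs}

We deduce the results from two local statements, Theorems \ref{thm:local} and \ref{thm:converse}, whose proofs occupy Section \ref{sec:rescale}.

\subsection{Local connection}\label{sec:local}

The normal exponential map of $\|\cdot\|_\mu$ and a local orthonormal normal frame give coordinates $q=(x,u)$ in which $d_\mu(q,N)=|u|$. Let $y,v$ be the conjugate momenta, $z=(x,y)$ and $X=(z,u,v)$. Near $N$ we subtract from $w_\mu$ the differential of its integral along normal geodesics starting on $N$. This does not change the trajectories, and afterwards $w_\mu$ vanishes on the velocities of these geodesics. Then
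\begin{equation}\label{eq:h}
\begin{gathered}
H_\mu=h-\mu\phi|u|^{-\alpha},\\
h=h_0(z,u)+\langle h_1(z,u),v\rangle+\tfrac12|v|^2+\langle h_2(x,u)v,v\rangle,\\
h_1=O(|u|),\qquad h_2=O(|u|^2),\qquad \langle u,h_v\rangle=\langle u,v\rangle .
\end{gathered}
\end{equation}
This is the usual form of a metric in Fermi coordinates, and the last identity is the Gauss lemma. The coefficients and the coordinates depend smoothly on $\mu$, and $h_0(z,0)=F(z)$ for $\mu=0$. We absorb the dependence of the coordinates on $\mu$ in terms $O(\mu)$.

Let $g^t$ be the flow of $H_0$. Near a collision, $(z,u,n)$ with $n=v/|v|$ are coordinates on $\{H_0=E\}$. For any state $X$ we write $[X]=(z,u,v/|v|)$.

\begin{dfn}
Fix a small $T>0$. A \emph{local connection} is a $C^2$ family of curves $X(t)$, $|t|\le T$, in $\{H_\mu=E\}$, parametrized by collision data $\zeta=(z,n^-,n^+)$ and possibly by an extra parameter. The curves solve Hamilton's equations, except that $v$ may have a jump, called a \emph{break}, at $t=0$. The \emph{errors} are
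\begin{equation}\label{eq:R}
R^\pm=[g^{\mp T}X(\pm T)]-(z,0,n^\pm).
\end{equation}
The connection has \emph{size} $\Delta$ if $|R^\pm|\le\Delta$ and its projection to $M$ stays within distance $\Delta$ of the billiard trajectory with collision data $\zeta$.
\end{dfn}

\begin{thm}\label{thm:local}
Let $\zeta^0$ be collision data with angle $\vartheta$, and let $\mu$ be small. The neighborhoods below do not depend on $\mu$.
\begin{itemize}
\item[(i)] If $\vartheta\in\Theta_0$, then on a neighborhood of $\zeta^0$ there is a local connection without break, of size $O(\omega)$, with $D_\zeta R^\pm\to0$ uniformly as $\mu\to0$. The map $\zeta\mapsto X(0)$ parametrizes a cross section of the flow on $\{H_\mu=E\}$.

\item[(ii)] If $\vartheta\in\Theta\setminus\Theta_0$, there is a local connection with the same estimates which depends on a parameter $\beta\in S^{d-2}$. It satisfies
$$
\langle v(-0)-v(+0),du(0)\rangle=\langle\kappa,d\beta\rangle,\qquad \kappa=\kappa(\zeta,\beta)\in T^*_\beta S^{d-2},
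$$
and has no break when $\kappa=0$.

\item[(iii)] There are $\vartheta_0,c>0$ such that if $\delta\le\vartheta\le\vartheta_0$, then on the ball of radius $c\vartheta$ about $\zeta^0$ there is a local connection without break, of size $O(\omega+\eps)$, with
$$
|D_\zeta R^\pm|\le C\eps/\vartheta+o(1),\qquad \eps=(|\mu|/\vartheta)^{1/\alpha}.
$$
This is uniform in $\zeta^0$ when $z^0$ ranges over a compact subset of $\{F<E\}$.

\item[(iv)] Let $\vartheta=0$ and let $B$ be the orthogonal complement of the vector $n^-=n^+$ of $\zeta^0$. On a neighborhood of $\zeta^0$ there is a local connection of size $O(\delta)$ which depends on a parameter $b$ in any given compact subset of $B\setminus\{0\}$. It satisfies $u(0)=\delta b$ and, in the $C^1$ norm with respect to $(\zeta,b)$,
$$
R^\pm=(0,\delta b,0)+o(\delta),\qquad v(\pm0)=\nu(z)n^\pm+\delta k^\pm(\zeta,b)+o(\delta).
$$
The functions $k^\pm$ are smooth and independent of $\mu$, and the projection of $k^\pm(\zeta^0,b)$ to $B$ is $\pm\frac12s\,m(z^0)\,b/|b|^{\alpha+1}$.
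\end{itemize}
\end{thm}

The second statement describes an arbitrary passage near $N$. Note that if trajectories with $H_\mu=E$ converge to a chain as curves in $M$, then away from $N$ they converge in the phase space. Indeed, their momenta are bounded there, and every limit solves the equations of $H_0$.

\begin{thm}\label{thm:converse}
Let $\mu<0$ or $\alpha<2$. Suppose that along a sequence $\mu\to0$ trajectories with $H_\mu=E$ converge to a billiard trajectory which has one collision, with data $(z^0,n^-,n^+)$ and angle $\vartheta$. Then $|u|$ has a unique minimum along each of them. Let it be attained at $X(0)=(z,r_0e_0,v_0)$, where $|e_0|=1$. After passing to a subsequence, $\sigma=\mu r_0^{-\alpha}$ has a limit $\sigma_*\in(-\infty,+\infty]$ and the following holds.
\begin{itemize}
\item[(a)] $g^{\mp T}X(\pm T)=(z,r_0e_0,v^\pm)+O(\omega)$, where $z\to z^0$ and $v^\pm\to\nu n^\pm$.
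\item[(b)] If $\sigma_*\ne0$, then $r_0=O(|\mu|^{1/\alpha})$ and $\cos\vartheta=\cos\chi$ for some $\chi\in(0,\chi_*]$.
\item[(c)] If $\sigma_*=0$, then $\vartheta=0$, $\langle e_0,n^\pm\rangle\to0$ and $v^--v^+=m\sigma e_0+o(\sigma)$.
\item[(d)] If $\sigma_*\ne0$ and $\alpha=1$, the projection of $g^{-T}X(T)$ to $M$ is
$(x,\,s\omega\phi\nu^{-2}n^+)+o(\omega)$.
\end{itemize}
Here $\nu,m,\phi$ are evaluated at $z^0$.
\end{thm}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:small}}\label{sec:glue}

Take a chain in $\Lambda$ with collision data $\zeta_j^0$. All estimates will be uniform over $\Lambda$.

\medskip\noindent\emph{Choice of connections.}
For Theorem \ref{thm:main}, cover the collision data of $\Lambda$ by finitely many compact sets, each lying inside a neighborhood from Theorem \ref{thm:local}(i) or (ii). For every $j$ choose a set containing $\zeta^0_j$, and let $X_j(t)$ be the corresponding connection. These connections have a common size $\Delta=O(\omega)$. For now the parameters $\beta_j$ are arbitrary.

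For Theorem \ref{thm:small}, do the same for the data with $\vartheta\ge\vartheta_0$, and use (iii) for the others. The common size is $\Delta=O(\omega+(|\mu|/\vartheta_{\min})^{1/\alpha})$. For $\vartheta\ge K\delta$ we have
$$
\vartheta^{-1}(|\mu|/\vartheta)^{1/\alpha}\le K^{-1-1/\alpha},\qquad \omega/\vartheta=o(1).
$$
Hence in both cases, if $K$ is large and $\mu$ small, the errors are as small as we wish in $C^1$, and each connection is defined on the ball about $\zeta_j^0$ whose radius is any prescribed multiple of $\Delta$.

\medskip\noindent\emph{Osculating orbits.}
Choose a small hypersurface $\Sigma_j\subset M\setminus N$ which crosses $\gamma_j$ transversally. For the first and last arcs of a connecting chain let it pass through the fixed end point. For a hyperbolic set take the $\Sigma_j$ from a finite list, using a finite cover of the collision orbits by compact sets.

Consider a trajectory with $H_\mu=E$ which follows $\gamma_j$ through $\Sigma_j$. Its \emph{osculating orbit} is the trajectory with $H_0=E$ which crosses $\Sigma_j$ at the same time and point and in the same direction. Two such trajectories coincide up to a time shift if and only if their osculating orbits do.

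Continue $X_j$ forward to $\Sigma_j$ and backward to $\Sigma_{j-1}$. Let $Y_j^\pm=(q_j^\pm,p_j^\pm)$ be the states at time $0$ of the two osculating orbits. Away from $N$ the perturbation is regular. So $Y_j^\pm-g^{\mp T}X_j(\pm T)$ is a function of $X_j(\pm T)$ which is $O(\mu)$ in $C^1$. Therefore
\begin{equation}\label{eq:Y}
[Y_j^\pm]=(z_j,0,n_j^\pm)+\tilde R_j^\pm,
\end{equation}
where $\tilde R^\pm_j$ satisfy the same estimates as $R_j^\pm$.

\medskip\noindent\emph{Matching.}
The connections $X_j$ and $X_{j+1}$ are joined along $\gamma_j$ if and only if
\begin{equation}\label{eq:match}
p_j^+=-D_qS_j(q_j^+,q_{j+1}^-),\qquad p_{j+1}^-=D_{q'}S_j(q_j^+,q_{j+1}^-).
\end{equation}
At a fixed end point we insert this point in $S_j$ and omit the equation for its momentum. Both sides of each equation lie on $\{H_0=E\}$ over the same point of $M$, so it suffices to equate their $y$ and $n$ coordinates. Write the resulting system as $\calF(\zeta)=0$, where $\zeta=(\zeta_j)$, and use the supremum norm.

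Let $\calF_0$ be the system with $\tilde R_j^\pm=0$. It has the solution $\zeta^0$. Its equations express $n_j^\pm$ through $\xbf$, and express $y_j$ through $\xbf$ in two ways. The difference of the two expressions for $y_j$ is $D_{x_j}\calA(\xbf)$. To solve the linearized inhomogeneous system, we therefore find the variation of $\xbf$ by inverting $\calA''$ and then read off the other variables. Thus $\|D\calF_0(\zeta^0)^{-1}\|\le C$.

The second derivatives of $\calF_0$ are bounded. By (\ref{eq:Y}), $\calF-\calF_0=O(\Delta)$ and $D\calF-D\calF_0$ is small. Hence $\zeta\mapsto\zeta-D\calF_0(\zeta^0)^{-1}\calF(\zeta)$ is a contraction of a closed ball $\|\zeta-\zeta^0\|\le C\Delta$. We obtain a unique solution in this ball, and at this solution $\|D\calF^{-1}\|\le C$. The solution depends differentiably on the parameters. It gives a curve which $O(\Delta)$-shadows the chain and is a trajectory except for the breaks in connections of type (ii).

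Each equation involves only two neighboring indices. So conjugation by the weights $\exp(c\min(|i-j|,l))$ changes $D\calF$ by $O(c)$, uniformly in $j$ and $l$. Take $c$ small and let $l\to\infty$. For $f$ supported at the index $j$ we get
\begin{equation}\label{eq:decay}
|(D\calF^{-1}f)_i|\le Ce^{-c|i-j|}|f|.
\end{equation}

\medskip\noindent\emph{Removing the breaks.}
Let $J=\int p\,dq$ be the action of the broken trajectory. For a periodic or connecting chain, the first variation formula gives
\begin{equation}\label{eq:dJ}
dJ=\sum_j\langle v_j(-0)-v_j(+0),du_j(0)\rangle .
\end{equation}
Thus $dJ=\sum\langle\kappa_j,d\beta_j\rangle$. At a minimum of $J$ on the product of the spheres, all $\kappa_j$ vanish and there are no breaks.

For an infinite chain, fix $\beta_j$ for $|j|>l$. Minimize the action of the segment from $X_{-2l}(-T)$ to $X_{2l}(T)$ over the remaining $\beta_j$. Now (\ref{eq:dJ}) has two boundary terms. By (\ref{eq:decay}), their contribution to the derivative in $\beta_j$ is $O(e^{-cl})$ for $|j|\le l$. So $\kappa_j=O(e^{-cl})$ for these $j$. Let $l\to\infty$ along a subsequence on which every $(\zeta_j,\beta_j)$ converges. The limit solves (\ref{eq:match}) and has all $\kappa_j=0$.

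\medskip\noindent\emph{Hyperbolicity.}
Let $\Lambda$ be a hyperbolic set with angles in $\Theta_0$, so that only (i) is used. Fix $\mu$. Let $\Lambda_\mu$ be the union of the phase trajectories obtained from all chains of $\Lambda$ and all choices in the finite covers. A coordinatewise limit of solutions is a solution for the limit chain and the limit choices. Hence the invariant set $\Lambda_\mu$ is compact, in the regularized energy level if $\alpha=1$ and $\mu>0$.

Let $P_j$ be the Poincar\'e map between the cross sections of the connections $j$ and $j+1$. Let $\calF_j(\zeta_j,\zeta_{j+1})=0$ be the equations (\ref{eq:match}). Since $\calF_j(\zeta_j,P_j(\zeta_j))\equiv0$, we have
$$
(D\calF\,\xi)_j=M_j(\xi_{j+1}-DP_j\,\xi_j),\qquad M_j=D_{\zeta_{j+1}}\calF_j .
$$
The matrices $M_j$ are bounded and square, of order $2\dim M-2$. They are invertible because $D\calF$ is onto. So for every bounded sequence $(f_j)$ the equation $\xi_{j+1}=DP_j\,\xi_j+f_j$ has a unique bounded solution. By \cite[Theorem 7.6.5]{Hen}, this property is equivalent to an exponential dichotomy for $(DP_j)$. The Green function of the dichotomy satisfies (\ref{eq:decay}), so its constants are uniform over $\Lambda_\mu$. Thus $\Lambda_\mu$ is hyperbolic.
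\qed

\subsection{Proof of Theorem \ref{thm:lens}}

(a) Use the connections (iv) for $j\in Z$ and (i) for $j\notin Z$. Section \ref{sec:glue} gives a solution $\zeta(b)$ and a broken trajectory which $O(\delta)$-shadows $\gamma$. Here $b$ ranges over a compact neighborhood of the set in the definition of stable solvability.

Compare $\calF$ with the system in which $[Y_j^\pm]=(z_j,\delta b_j,n_j^\pm)$ for $j\in Z$ and $[Y_j^\pm]=(z_j,0,n_j^\pm)$ for $j\notin Z$. The two systems differ by $o(\delta)$, and so do their derivatives in $b$, which are themselves $O(\delta)$. Their derivatives in $\zeta$ differ by $o(1)$. So their solutions differ by $o(\delta)$ in the $C^1$ norm with respect to $b$.

The solution of the second system is the broken trajectory of $H_0$ with action $\calR(\delta b)$. For it, $D_{u_j}\calR=|v_j^-|n_j^--|v_j^+|n_j^+$. Project this identity to $B_j$, and note that the projections of $n_j^\pm$ are $O(\delta)$. We find that for both systems the projection of $\nu(z_j)(n_j^--n_j^+)$ to $B_j$ is $\delta(Qb)_j+o(\delta)$ in $C^1$. Now (\ref{eq:dJ}) and Theorem \ref{thm:local}(iv) give
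$$
\delta^{-2}D_{b_j}J=(Qb)_j-s\,m_j\frac{b_j}{|b_j|^{\alpha+1}}+o(1)=D_{b_j}\Psi+o(1)
$$
in $C^1$. So $J$ has a critical point for small $\mu$. At this point $v_j(-0)$ and $v_j(+0)$ have the same projection to $B_j$. Both are close to $\nu n_j^\pm$ and give the same energy, so they are equal.

\medskip
(b) Suppose that $\gamma$ is $o(1)$-shadowed along a sequence $\mu\to0$. Apply Theorem \ref{thm:converse} at each collision, and write $x_j,r_j,e_j,\sigma_j$ for the quantities obtained. Since $\chi_*<2\pi$, parts (b) and (c) show that $\sigma_j\to0$ exactly for $j\in Z$, and that $r_j=O(\omega)$ for $j\notin Z$.

Put $q_j=(x_j,r_je_j)$ for $j\in Z$ and $q_j=(x_j,0)$ otherwise. The osculating orbits satisfy (\ref{eq:match}), so $D_{q_j}\calS(\qbf)=p_j^--p_j^++O(\omega)$. By parts (a) and (c),
$$
D_\xbf\calS(\qbf)=o(\delta),\qquad D_{u_j}\calS(\qbf)=m_j\sigma_je_j+o(\sigma_j)+o(\delta),\quad j\in Z .
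$$
Since $\calA''$ is invertible, the first equation lets us replace $D_{u_j}\calS(\qbf)$ by $D_{u_j}\calR(\ubf)$ in the second.

Put $\rho=\max_{j\in Z}(r_j+|\sigma_j|)$. As $r_j^\alpha|\sigma_j|=\delta^{1+\alpha}$, we have $\rho\ge\delta$. Along a subsequence the limits
$$
b_j=\lim r_je_j/\rho,\qquad b_j'=\lim\sigma_je_j/\rho
$$
exist and lie in $B_j$. They are not all zero, and $(Qb)_j=m_jb'_j$. Hence $b\ne0$.

If $\rho/\delta\to\infty$ along a subsequence, then $|b_j|^\alpha|b_j'|=0$ for each $j$. Then $Q$ is degenerate on the sum of those $B_j$ for which $b_j\ne0$, contrary to the assumption. So $\rho/\delta$ is bounded, and we may take the limits with $\delta$ in place of $\rho$. Now $|b_j|^\alpha|b_j'|=1$ and $b'_j=sb_j/|b_j|^{\alpha+1}$. Thus $b$ solves (\ref{eq:lens}).
\qed

\subsection{Proof of Theorem \ref{thm:sharp}}

(a) The assertion about angles greater than $\chi_*$ follows from Theorem \ref{thm:converse}(b),(c). For $\vartheta=0$ and $\mu<0$, use Corollary \ref{cor} and Example 1, where $Q=2$. For $\vartheta=0$, $\mu>0$ and $\alpha<4/3$, use Example 2, where $Q=2\cot(3\pi/4)=-2$. In both examples $N$ is a point and the ends of the arcs are not conjugate, so the chains are nondegenerate.

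Two boundary cases with $\mu>0$ remain. We use the function
\begin{equation}\label{eq:theta}
\theta(\lambda)=2\int_0^1\frac{dt}{\sqrt{1-t^2-\lambda(1-t^\alpha)}},
\end{equation}
which is increasing, with $\theta(0)=\pi$ and, for $\alpha<2$, $\theta(1)=2\pi/(2-\alpha)=\pi+\chi_*$.

Let $\alpha<1$ and $\vartheta=\chi_*$. In Example 1, a trajectory with minimal radius $r_0$ sweeps inside the unit ball the polar angle (\ref{eq:theta}) with lower limit $r_0$ and with $0<\lambda<1$ (Section \ref{sec:model}). As $r_0\to0$, this angle lies in $(\pi-o(1),\pi+\chi_*)$. To join the end points it would have to be $\pi\pm\chi_*$ modulo $2\pi$, which is impossible.

Let $\alpha=4/3$ and $\vartheta=0$, and suppose the chain of Example 2 is $o(1)$-shadowed. The trajectory has angular momentum $L>0$ with $L\to0$, and the maximum $\xi_0$ of $\xi=\cot r$ tends to infinity. The longitude changes by
$$
2\int_{-1}^{\xi_0}\frac{d\xi}{\sqrt{L^{-2}(1+2\mu f(\xi))-1-\xi^2}},
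$$
and this must be an odd multiple of $\pi$. The radicand vanishes at $\xi_0$ and is at most $\xi_0^2-\xi^2$. So the integral exceeds $\pi$.

The interval $|\xi|\le1$ contributes $O(L)$. The substitution $\xi=\xi_0t$ shows that the rest contributes at most $\theta(\lambda)$, where $\lambda=2\mu L^{-2}\xi_0^{\alpha-2}$. The equation for $\xi_0$ gives
$$
\xi_0^2(1-\lambda)=L^{-2}-1,\qquad
\frac1{\xi_0^\alpha(1-\lambda)}=\frac1{\xi_0^\alpha}+\frac{2\mu}{1-L^2}\to0 .
$$
Hence $0<\lambda<1$ and $L=o((1-\lambda)^{1/\alpha-1/2})$. For $t^\alpha\le(1-\lambda)/2$, the radicand in (\ref{eq:theta}) is at least twice its value at $\lambda=1$. Therefore $\theta(\lambda)\le3\pi-c(1-\lambda)^{1/\alpha-1/2}$. So the change of longitude lies strictly between $\pi$ and $3\pi$, a contradiction.

\medskip
(b) Suppose that the shadowing error is $o(\omega)$, and apply Theorem \ref{thm:converse} at the given collision. Since $\vartheta\ne0$, we have $\sigma_*\ne0$ and $r_0=O(\mu)$. The chain is not tangent to $N$, so $x=x^0+o(\omega)$.

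For $T/2\le t\le T$, the trajectory is $O(\mu)$-close to the unperturbed orbit $g^{t-T}X(T)$. So this orbit, whose energy is $E+O(\mu)$, passes within $o(\omega)$ of two distinct nearby points of the outgoing collision orbit. A short orbit depends smoothly on its ends and its energy. Hence $g^{t-T}X(T)$, $0\le t\le T$, stays within $o(\omega)$ of the outgoing orbit, extended slightly backward. By part (d), so does the point $(x^0,s\omega\phi\nu^{-2}n^+)$. The outgoing velocity is then parallel to $(0,n^+)$, that is, orthogonal to $N$. This is a contradiction.

\medskip
(c) After a rotation, the end points are $o(\delta)$-close to those of a fixed chain with $\vartheta=0$. Such a displacement only adds terms $o(\delta)$ in the proof of Theorem \ref{thm:lens}(b). That proof would give a solution of (\ref{eq:lens}) with $Q=2$ and $s=-1$, and there is none.
\qed

\section{Rescaling}\label{sec:rescale}

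\subsection{The central force problem}\label{sec:model}

Put $u=\eps U$, $t=\eps\tau$ and $\mu=\sigma\eps^\alpha$. In the limit $\eps\to0$ the variable $z$ is constant, and we obtain the \emph{model problem}
\begin{equation}\label{eq:model}
U'=v,\qquad v'=-\alpha\sigma\phi\,\frac{U}{|U|^{\alpha+2}},
\end{equation}
where $\phi$ is evaluated at $x\in N$. The equation $H_\mu=E$ becomes
\begin{equation}\label{eq:energy}
|v|^2=\nu(z)^2+2\sigma\phi|U|^{-\alpha}.
\end{equation}
We call initial data $a=(z,U,v,\sigma)$ \emph{escaping} if the solution $U(\tau)$ avoids $0$ for $\tau\ge0$ and $U'(\tau)$ has a nonzero limit $v^+_\infty(a)$ as $\tau\to+\infty$. Backward escaping data and $v_\infty^-$ are defined in the same way.

Consider an orbit satisfying (\ref{eq:energy}) with pericenter $U=|U|e$, $v=|v|n$, where $e,n$ are orthonormal. With $\lambda=2\sigma\phi|U|^{-\alpha}|v|^{-2}$ we have
\begin{equation}\label{eq:peri}
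|v|^2=\frac{\nu^2}{1-\lambda},\qquad |U|^\alpha=\frac{2\sigma\phi(1-\lambda)}{\lambda\nu^2},\qquad \langle U,v\rangle'=|v|^2\Big(1-\frac{\alpha\lambda}2\Big).
\end{equation}
Let $t$ be the ratio of the pericenter distance to the current radius. Conservation of energy and angular momentum shows that the square of the derivative of $t$ with respect to the polar angle is the radicand in (\ref{eq:theta}). Since $1-t^\alpha\le\max(1,\alpha/2)(1-t^2)$, the orbit escapes in both directions if $\lambda<\lambda_*=\min(1,2/\alpha)$, and it sweeps the polar angle $\theta(\lambda)$.

Clearly $\theta'>0$, $\theta(-\infty)=0$ and $\theta(0)=\pi$. As $\lambda\to\lambda_*$, $\theta$ tends to $2\pi/(2-\alpha)$ for $\alpha<2$ and to infinity for $\alpha\ge2$. The sign of $\lambda$ is $s$. Hence the turning angle $\chi=s(\theta(\lambda)-\pi)$ is a regular parameter ranging over $(0,\chi_*)$. The asymptotic velocities are $v_\infty^\pm=\nu n^\pm$, where
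\begin{equation}\label{eq:npm}
n^\pm=n\cos\frac\chi2\mp s\,e\sin\frac\chi2 .
\end{equation}

For small $\sigma$ and $v\perp U$, integration of the force along a straight line gives
\begin{equation}\label{eq:born}
v_\infty^\pm=v\mp\frac{\sigma m}2\,\frac{U}{|U|^{\alpha+1}}-\frac{\sigma\phi}{|U|^\alpha|v|^2}\,v+O(\sigma^2),
\end{equation}
where $m$ is given by (\ref{eq:m}) with $|v|$ in place of $\nu$. The smoothness of $v^\pm_\infty$ used here is part of the next lemma.

\subsection{Leaving the scatterer}

In this subsection $\eps,\sigma,\mu$ are independent parameters, and the Hamiltonian is $h-\sigma\eps^\alpha\phi|u|^{-\alpha}$. Put
$$
\Omega=\Omega(\eps)=\int_0^1(1+t/\eps)^{-\alpha}\,dt .
$$
Then $\Omega\to0$ as $\eps\to0$, and $\eps\le C\Omega$. If $\mu=\sigma\eps^\alpha$ with bounded $\sigma$, then
\begin{equation}\label{eq:Omega}
|\sigma|\Omega=|\mu|\int_0^1(\eps+t)^{-\alpha}\,dt\le C\omega .
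\end{equation}

\begin{lem}\label{lem}
Escaping data form an open set on which $v_\infty=v_\infty^+$ is smooth. Let $a=(z,U,v,\sigma)$ range over a small neighborhood of given escaping data, and let $T,\eps,\mu$ be small. Then the solution with $X(0)=(z,\eps U,v)$ exists on $[0,T]$, and
\begin{gather}
u(t)=\eps U(t/\eps)+(\eps+t)\,O(t+\Omega+|\mu|),\qquad c\le\frac{|u(t)|}{\eps+t}\le C,\label{eq:u}\\
g^{-T}X(T)=(z,\eps U,v_\infty(a))+\sigma\Gamma+O(\mu).\label{eq:pass}
\end{gather}
Here $|\Gamma|\le C\Omega$, $D_a\Gamma\to0$ uniformly as $\eps\to0$, and the term $O(\mu)$ is estimated in $C^1$. The projections of $X(t)$ and $g^t(z,\eps U,v_\infty)$ to $M$ differ by $O(|\sigma|\Omega+|\mu|)$. The same holds in backward time.
\end{lem}

\begin{proof}
In the proof we use the flow of $h$ and the model problem with the current value of $\mu$ in $h$ and $\phi$. Returning to $\mu=0$ produces the terms $O(\mu)$.

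For the given escaping data, $U(\tau)/(1+\tau)$ stays in a compact subset of $\R^d\setminus\{0\}$. Take a smooth compactly supported function $f$ equal to $|\cdot|^{-\alpha}$ near this subset. Put
$$
\hat u=\frac u{\eps+t},\qquad k(t)=\frac{\eps^\alpha}{(\eps+t)^{\alpha+1}},\qquad \int_0^\infty k\,dt=\frac1\alpha .
$$
As long as $\hat u$ is near this subset, the equations of motion take the form
\begin{equation}\label{eq:int}
\begin{aligned}
(z,v)(t)&=(z,v)(0)+\int_0^t\big(\Phi_0(X)+\sigma k\,\Phi_1(X,\hat u)+\sigma(\eps+t')k\,\Phi_2(X,\hat u)\big)dt',\\
\hat u(t)&=\frac1{\eps+t}\Big(\eps U+\int_0^th_v(X)\,dt'\Big).
\end{aligned}
\end{equation}
Here $\Phi_0$ comes from $h$, $\Phi_1=(0,\phi\nabla f(\hat u))$, and $\Phi_2$ is the product of $f(\hat u)$ and the derivatives of $\phi$. Cut off these functions and $h_v$ outside a compact set, so that all their derivatives are bounded. Then (\ref{eq:int}) has a solution on $[0,1]$.

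\emph{Stability.} Suppose that a curve satisfies (\ref{eq:int}) with error at most $\Delta$. Let $D_1(t)$ and $D(t)$ be its maximal deviations on $[0,t]$ from the solution, in the variables $(z,v)$ and $(z,v,\hat u)$ respectively. The deviation in $u$ is at most $(\eps+t)D(t)$. So the two equations give
$$
D_1(t)\le\Delta+C\int_0^t(1+k)D\,dt',\qquad D(t)\le\Delta+CD_1(t)+C\int_0^tD\,dt' .
$$
By Gronwall's inequality, $D\le C\Delta$ uniformly in $\eps$. The same estimate applies to the variational equations. By induction on the order, all derivatives of $(z,v,\hat u)$ with respect to $a$ are bounded uniformly in $\eps$.

The model problem is the case $h=|v|^2/2$, $\phi=\mathrm{const}$ of (\ref{eq:int}), with $\phi$ a parameter. In this case only the kernel $k$ occurs in Gronwall's inequality, so the estimates hold on $[0,\infty)$. This proves the first assertion of the lemma and the bound
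$$
|U'(\tau)-v_\infty|\le C|\sigma|(1+\tau)^{-\alpha}.
$$

\emph{An approximate solution.} Let $\bar X(t)$ be the solution for $h$ starting at $(z,\eps U,v_\infty)$. With $\tau=t/\eps$ put
$$
\tilde X(t)=\bar X(t)+\big(0,\ \eps U(\tau)-\eps U-tv_\infty,\ U'(\tau)-v_\infty\big).
$$
Then $\tilde X(0)=X(0)$ and
$$
|\tilde v-\bar v|\le C|\sigma|(1+\tau)^{-\alpha},\qquad|\tilde u-\bar u|\le C|\sigma|\Omega .
$$
Since $h_v(\bar X)=v_\infty+O(\eps+t)$, we also have
\begin{equation}\label{eq:approx}
\frac{\tilde u}{\eps+t}=\frac{U(\tau)}{1+\tau}+O(t).
\end{equation}

Substitute $\tilde X$ in (\ref{eq:int}). The function $\Phi_1$ differs from its value along the model solution by $O(\eps+t)$, and $(\eps+t)k=(1+\tau)^{-\alpha}$. So the error in the first equation is at most
$$
C\int_0^T\big(|\tilde X-\bar X|+|\sigma|(1+\tau)^{-\alpha}\big)dt\le C|\sigma|\Omega .
$$
The function $\hat h=h_v-v$ vanishes for $u=0$. Hence
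$$
\Big|\frac{d\tilde u}{dt}-h_v(\tilde X)\Big|=|\hat h(\bar X)-\hat h(\tilde X)|
\le C|\tilde u-\bar u|+C(\eps+t)|\tilde v-\bar v|\le C|\sigma|\Omega,
$$
because $t(1+t/\eps)^{-\alpha}\le\Omega$. So the error in the second equation is also $O(|\sigma|\Omega)$.

By stability, the solution differs from $\tilde X$ by $O(|\sigma|\Omega)$ in the variables $(z,v,\hat u)$. By (\ref{eq:approx}), for small $T$ and $\eps$ the solution stays in the region unaffected by the cutoffs, and (\ref{eq:u}) holds. We also obtain the estimate for the projections and $|\Gamma|\le C\Omega$.

Finally, $\sigma\Gamma$ is bounded in $C^3$ and vanishes for $\sigma=0$. So $\Gamma$ is bounded in $C^2$. As it tends to zero uniformly, it tends to zero in $C^1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}

In each case we choose model orbits with asymptotic directions $n^\pm$, correct the energy, and apply Lemma \ref{lem} in both time directions. On compact sets of data with $U\ne0$, the equation $H_\mu=E$ differs from (\ref{eq:energy}) by $O(\eps+|\mu|)$, together with its derivatives. In (i) and (ii) we take $\sigma=s$ and $\eps=|\mu|^{1/\alpha}$, so that $\eps+|\mu|+\Omega=O(\omega)$.

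\medskip\noindent\emph{(i) for $0<\vartheta<\pi$.}
Let $\chi$ be the angle between $n^-$ and $n^+$. Formulas (\ref{eq:npm}) and (\ref{eq:peri}) give a diffeomorphism $\zeta\mapsto(z,U,v)$ onto an open part of the cross section $\langle U,v\rangle=0$ of the model energy level. Multiply $U$ by a factor $1+O(\eps+|\mu|)$ to achieve $H_\mu=E$, and put $X(0)=(z,\eps U,v)$. Lemma \ref{lem} gives all the estimates. Also (\ref{eq:u}) gives the bounds on the distance to $N$ stated after Theorem \ref{thm:main}.

\medskip\noindent\emph{(i) for $\vartheta=\pi$ and $\mu<0$.}
Now the velocity $v\perp e$ at the pericenter is small, and (\ref{eq:energy}) determines $|U|$ smoothly. By (\ref{eq:theta}) and (\ref{eq:peri}),
$$
\frac{\pi-\chi}2=\frac\theta2=|v|\int_0^1\frac{dt}{\sqrt{\nu^2(1-t^\alpha)+|v|^2(t^\alpha-t^2)}} .
$$
By (\ref{eq:npm}), $n^++n^-$ equals $v$ times a smooth positive function of $(z,|v|^2)$, and $e$ is the direction of $n^+-n^-$. So $\zeta\mapsto(z,e,v)$ is again a local diffeomorphism, and we conclude as before.

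\medskip\noindent\emph{(i) for $\vartheta=\pi$, $\mu>0$ and $\alpha=1$.}
Here collisions may occur. We regularize after rescaling, using the classical inversion of the velocity \cite{SM}, which works in every dimension:
$$
v=\frac\xi{|\xi|^2},\qquad U=|\xi|^2\eta-2\langle\xi,\eta\rangle\xi .
$$
Then $|U|=|\xi|^2|\eta|$, $\langle U,dv\rangle=\langle\eta,d\xi\rangle$ and $\langle U,v\rangle=-\langle\xi,\eta\rangle$. In particular the form $p\,dq$ is smooth in the new variables, so (\ref{eq:dJ}) remains valid. By (\ref{eq:h}),
$$
\mathcal H=|U|(H_\mu-E)=|\eta|\Big(\frac12+|\xi|^2(h_0-E)+\langle h_1,\xi\rangle+\frac{\langle h_2\xi,\xi\rangle}{|\xi|^2}\Big)-\phi,
$$
with the coefficients evaluated at $u=\eps U$. The numerator $\langle h_2\xi,\xi\rangle$ is smooth and vanishes to order 6 at $\xi=0$. So $\mathcal H$ is $C^3$ in all variables, including $\eps$ and $\mu$, for $\eta\ne0$. After division of $d\tau$ by $|U|$, the motion on $\{\mathcal H=0\}$ is given by the $C^2$ system
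$$
x'=\eps\mathcal H_y,\qquad y'=-\eps\mathcal H_x,\qquad \eta'=\mathcal H_\xi,\qquad \xi'=-\mathcal H_\eta .
$$
This is the regularized flow. It depends regularly on $\eps$ at $\eps=0$.

Near $\xi=0$, the equation $\langle\xi,\eta\rangle=0$ defines a cross section in $\{\mathcal H=0\}$. It has coordinates $z$, $e=\eta/|\eta|$ and $\ell=|\eta|\xi\perp e$. For the model problem, Rutherford's formula $\cot(\chi/2)=\nu|\ell|/\phi$ and (\ref{eq:npm}) give
$$
n^\pm=\frac{\nu\ell\mp\phi e}{\sqrt{\phi^2+\nu^2|\ell|^2}} .
$$
This defines a local diffeomorphism $\zeta\mapsto(z,e,\ell)$ near $\ell=0$. Let $X(0)$ be the point of the cross section with these coordinates.

Follow it for a fixed short regularized time in each direction. Since $\xi'=-e/2$ at $\xi=0$, we reach states with $\xi\ne0$. They are $O(\mu)$-close in $C^1$ to the corresponding model states, which escape in the respective directions. The elapsed time $t$ is $O(\mu)$ in $C^1$. It remains to apply Lemma \ref{lem} to these two states.

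\medskip\noindent\emph{(ii).}
Here $\mu>0$. Take $\chi=\pi$ if $\vartheta=\pi$, and $\chi=2\pi$ if $\vartheta=0$. By the definition of $\Theta$, we have $\chi<\chi_*$. Let $n_0$ be the incoming direction of $\zeta^0$, so that the outgoing direction is $\pm n_0$. Let $\beta$ range over the unit sphere of $n_0^\perp$.

For each $\beta$ there is a model orbit in the plane of $n_0$ and $\beta$ which has incoming direction $n_0$ and turning angle $\chi$, and which first meets $n_0^\perp$ on the ray through $\beta$. It meets $n_0^\perp$ transversally, because its angular momentum is not zero. Near this point consider pairs of states
$$
U=\varrho\beta,\qquad v^\pm=P\beta+p^\pm+\ell^\pm n_0,\qquad p^\pm\perp\beta,n_0 .
$$
Here $p^\pm$ are small, and $\ell^\pm>0$ are determined by (\ref{eq:energy}). Let $n^+$ be the forward asymptotic direction of $(U,v^+)$, and $n^-$ the backward one of $(U,v^-)$.

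We claim that $(\varrho,P,p^-,p^+)\mapsto(n^-,n^+)$ is a local diffeomorphism. The pair $(\varrho,P)$ gives coordinates on the set of nearby orbits in the plane. So do $\chi$ and the polar angle of the pericenter. By (\ref{eq:npm}), so do the polar angles of $n^-$ and $n^+$. Next, a variation of $p^\pm$ from $0$ is an infinitesimal rotation of the corresponding state, which fixes $\beta$ and moves $n_0$ by $p^\pm/\ell^\pm$. Up to sign it moves $n^\pm$ by the same vector, which is orthogonal to the plane. This proves the claim.

Thus $\varrho,P,p^\pm$ are smooth functions of $(\zeta,\beta)$. Now determine $\ell^\pm$ from $H_\mu=E$ instead of (\ref{eq:energy}), put $X(\pm0)=(z,\eps U,v^\pm)$, and apply Lemma \ref{lem}. We have
$$
\langle v^--v^+,d(\eps\varrho\beta)\rangle=\langle\kappa,d\beta\rangle,\qquad\kappa=\eps\varrho(p^--p^+).
$$
If $\kappa=0$, then $\ell^-=\ell^+$ and there is no break.

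\medskip\noindent\emph{(iii).}
Take $\sigma=s\vartheta$ and $\eps=(|\mu|/\vartheta)^{1/\alpha}\le\delta$. On the ball of radius $c\vartheta$, the angle $\chi$ between $n^-$ and $n^+$ is comparable to $\vartheta$. So is $|\lambda|$, since $\theta'(0)>0$. By (\ref{eq:peri}) and (\ref{eq:npm}), the pericenter data $a(\zeta)$ satisfy
$$
c\le|U|\le C,\qquad v\perp U,\qquad |v|=\nu+O(\vartheta),\qquad |D_\zeta a|\le C/\vartheta .
$$
For small $\vartheta_0$ they lie near a compact set of escaping data with $\sigma=0$, so Lemma \ref{lem} applies uniformly.

Correct the energy by multiplying $v$ by $1+O(\eps+|\mu|)$. By (\ref{eq:pass}) and (\ref{eq:Omega}), the size is $O(\eps+\omega)$. As functions of $a$, with $\sigma$ fixed, the errors have derivatives $O(\eps+|\mu|)+\vartheta\,o(1)$. Multiplying by $C/\vartheta$ and using $|\mu|=o(\delta)$, we obtain the bound for $D_\zeta R^\pm$.

\medskip\noindent\emph{(iv).}
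Take $\eps=\delta$, $\sigma=s\delta$ and $U=b$. Determine $v(\pm0)$ by two conditions: $H_\mu=E$, and $v_\infty^\pm(z,b,v(\pm0),\sigma)$ has direction $n^\pm$. These conditions are smooth in $(\zeta,b,\delta,\mu)$, with $\delta$ and $\mu$ regarded as independent. For $\delta=\mu=0$ they have the nondegenerate solution $v(\pm0)=\nu n^\pm$. Hence
$$
v(\pm0)=\nu n^\pm+\delta k^\pm+O(\delta^2+|\mu|).
$$
At $\zeta^0$ the projection of $v_\infty^\pm$ to $B$ vanishes, so (\ref{eq:born}) gives the projection of $k^\pm$. The formula for $R^\pm$ follows from (\ref{eq:pass}).
\qed

\subsection{Proof of Theorem \ref{thm:converse}}

Fix a small $\rho>0$ and follow the trajectory from its entry into $\{|u|\le\rho\}$. Put
$$
r=|u|,\quad e=u/r,\quad I=\langle u,v\rangle,\quad A=vu^T-uv^T,\quad G=1+|v|^2 .
$$
Then $I^2+|A|^2=r^2|v|^2$, where $|A|$ is the operator norm. In the estimates below $\nu^2$ stands for $2(E-h_0(z,0))$. While $z$ stays in a fixed small neighborhood of $z^0$, (\ref{eq:h}) gives
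\begin{equation}\label{eq:apriori}
\begin{gathered}
|v|^2=\nu^2+2\mu\phi r^{-\alpha}+O(rG),\qquad r\dot r=I,\qquad \dot z=O(G),\\
\dot I=\frac\alpha2\nu^2+\Big(1-\frac\alpha2\Big)|v|^2+O(rG),\\
\dot A=O(rG),\qquad \dot e=r^{-2}Ae+O(G).
\end{gathered}
\end{equation}
At a regularized collision $z,e,I,A$ are continuous and $I=A=0$, so these relations can be integrated through it.

We have $\dot I\ge cG$. This is clear for $\alpha<2$, and for $\mu<0$ it follows from $|v|^2\le\nu^2+O(\rho)$. If $|\mu|^{1/\alpha}\le\rho'\le\rho$, the energy relation gives $|I|\le C\rho'$ for $r\le\rho'$. Therefore
\begin{equation}\label{eq:G}
\int_{r\le\rho'}G\,dt\le C\rho' .
\end{equation}
So $z$ changes by $O(\rho)$ and does not leave the chosen neighborhood. Since $I$ increases, $r$ has a unique minimum $r_0$, which tends to $0$. Since $\rho$ is arbitrary, $z(0)\to z^0$. For $\mu<0$, the energy relation shows that $\sigma$ is bounded.

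\medskip\noindent\emph{Finite $\sigma_*$.}
Take $\eps=r_0$. Along a subsequence, $(z,e_0,v_0,\sigma)$ converges to pericenter data satisfying (\ref{eq:energy}). These data escape in both directions, because $\langle U,v\rangle'\ge c$ in the model problem as well. Lemma \ref{lem} and (\ref{eq:Omega}) give (a) with $v^\pm=v^\pm_\infty$. The limits of $v^\pm$ are $\nu n^\pm$ because the trajectories converge to the given billiard trajectory. Part (b) follows from (\ref{eq:npm}), with $\chi=\pi$ if the limit of $v_0$ is zero. Part (c) follows from (\ref{eq:born}).

\medskip\noindent\emph{The case $\sigma_*=+\infty$.}
Now $\mu>0$, $\alpha<2$ and $G\le C|v|^2$. Take $\eps=\mu^{1/\alpha}$. By (\ref{eq:G}), the trajectory spends time $O(\eps)$ in $\{r\le\eps\}$, and $z$ changes there by $O(\eps)$. Along a subsequence, the two rescaled states with $r=\eps$ converge to backward and forward escaping data. Lemma \ref{lem} applied to them gives (a).

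To prove (b), let $A_0=A(0)$ and $L=|A_0|$. Since $r$ increases with $|t|$, (\ref{eq:apriori}) gives $|A-A_0|\le Cr|I|\le Cr^2|v|$. Hence
$$
\dot e=r^{-2}A_0e+O(G),\qquad I^2+L^2=r^2|v|^2(1+O(\rho)).
$$
At the entry $e=-n^-+O(\rho)$, and at the exit $e=n^++O(\rho)$. If the trajectories have regularized collisions, then $A_0=0$. By (\ref{eq:G}) we get $n^+=-n^-$, so $\vartheta=\pi=\chi_*$.

Otherwise $L=r_0|v_0|>0$. By (\ref{eq:G}), up to $O(\rho)$ the vector $e$ rotates in the plane of $e_0$ and $v_0$ through the angle $\varphi=\int Lr^{-2}dt$. For $\psi=\arctan(I/L)$ we have
$$
\frac{d\psi}{d\varphi}=\frac{r^2\dot I}{I^2+L^2}=1-\frac\alpha2+\frac{\alpha\nu^2}{2|v|^2}+O(\rho).
$$
Since $L\le C\sqrt\mu\,r_0^{1-\alpha/2}\to0$, the range of $\psi$ tends to $(-\pi/2,\pi/2)$. For a fixed $\psi$ in this interval,
$$
c\sqrt\mu\,r^{1-\alpha/2}\le r|v|\le CL/\cos\psi .
$$
So $r/r_0$ is bounded, and therefore $|v|\to\infty$. By dominated convergence, the total angle of rotation is $\pi/(1-\alpha/2)+O(\rho)+o(1)$. As $\rho$ is arbitrary, $\langle-n^-,n^+\rangle=\cos(\pi+\chi_*)$. This proves (b).

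\medskip\noindent\emph{Proof of (d).}
In both cases Lemma \ref{lem} was applied with $\eps$ comparable to $|\mu|$, at a time $O(\mu)$ and at a point $(x,0)+O(\mu)$. Count the time from this moment, which changes the result by $O(\mu)$. Let $Y(t)=g^{-t}X(t)$. Up to $O(\mu)$, the vector $\dot Y$ is the image of the singular force under $Dg^{-t}$.

The derivative of the position component of $g^{-t}$ with respect to the momentum is $-t\,D^2_pH_0+O(t^2)$. The $u$ component of the force is $-\mu\phi u/|u|^3+O(\mu/|u|)$, and its $x$ component is $O(\mu/|u|)$. By (\ref{eq:h}) and (\ref{eq:u}), the position component of $\dot Y$ is therefore
$$
\big(0,\ \mu\phi\,t\,u/|u|^3\big)+O(\mu).
$$
By (\ref{eq:u}), $u(t)/t\to\nu n^+$ when $\mu\to0$, $t\to0$ and $t/\eps\to\infty$. Also $t|u|^{-2}\le C/(\eps+t)$ on $[0,T]$. So the integral over $[0,T]$ equals $(0,\phi\nu^{-2}n^+)\,\mu\ln(1/|\mu|)+o(\omega)$.
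\qed

\begin{thebibliography}{99}

\bibitem{AMB} S. Aubry, R. S. MacKay, C. Baesens, Equivalence of uniform hyperbolicity for symplectic twist maps and phonon gap for Frenkel--Kontorova models. Physica D 56 (1992), 123--134.

\bibitem{B06} S. Bolotin, Shadowing chains of collision orbits. Discrete Contin. Dyn. Syst. 14 (2006), 235--260.

\bibitem{B} S. Bolotin, Degenerate billiards in celestial mechanics. Regul. Chaotic Dyn. 22 (2017), 27--53; arXiv:1612.08907.

\bibitem{BM} S. Bolotin, R. S. MacKay, Periodic and chaotic trajectories of the second species for the $n$-centre problem. Celestial Mech. Dynam. Astronom. 77 (2000), 49--75.

\bibitem{BN} S. Bolotin, P. Negrini, Variational approach to second species periodic solutions of Poincar\'e of the 3 body problem. Discrete Contin. Dyn. Syst. 33 (2013), 1009--1032.

\bibitem{BN2} S. Bolotin, P. Negrini, Shilnikov lemma for a nondegenerate critical manifold of a Hamiltonian system. Regul. Chaotic Dyn. 18 (2013), 774--800.

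\bibitem{BP} J. V. Breakwell, L. M. Perko, Matched asymptotic expansions, patched conics, and the computation of interplanetary trajectories. Progress in Astronautics and Aeronautics 17 (1966), 159--182.

\bibitem{FKM} J. F\'ejoz, A. Knauf, R. Montgomery, Lagrangian relations and linear point billiards. Nonlinearity 30 (2017); arXiv:1606.01420.

\bibitem{He} M. H\'enon, Generating Families in the Restricted Three-Body Problem II. Quantitative Study of Bifurcations. Springer, 2001.

\bibitem{Hen} D. Henry, Geometric Theory of Semilinear Parabolic Equations. Lecture Notes in Math. 840, Springer, 1981.

\bibitem{Kn} A. Knauf, The $n$-centre problem of celestial mechanics for large energies. J. Eur. Math. Soc. 4 (2002), 1--114.

\bibitem{McG} R. McGehee, Double collisions for a classical particle system with nongravitational interactions. Comment. Math. Helv. 56 (1981), 524--557.

\bibitem{P} L. M. Perko, Second species solutions with an $O(\mu^\nu)$, $1/3<\nu<1$, near-Moon passage. Celestial Mech. 24 (1981), 155--171.

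\bibitem{SEF} P. Schneider, J. Ehlers, E. E. Falco, Gravitational Lenses. Springer, 1992.

\bibitem{SM} C. L. Siegel, J. K. Moser, Lectures on Celestial Mechanics. Springer, 1971.

\bibitem{TR} D. Turaev, V. Rom-Kedar, Soft billiards with corners. J. Stat. Phys. 112 (2003), 765--813.

\end{thebibliography}

\end{document}
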